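\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\osc}{\operatornamewithlimits{osc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title[Hamilton-Jacobi Obstacles: A Short Proof]{A short proof of optimal regularity for double obstacle problems with Hamilton-Jacobi obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the optimal $C^{1,\alpha/2}$-estimate of Andersson, Shahgholian and Weiss for the double obstacle problem whose obstacles solve
$$
\pm|\nabla h^\pm-a(x)|^2=\pm1,\qquad a\in C^\alpha .
$$
The mollification of $h^+$ at scale $t$ satisfies an eikonal inequality in the variables $(x,t)$. Using it once as a test function gives the sharp one-sided estimate for $h^+$ at every interior point. Harmonic replacement and Harnack's inequality then give the estimate for the minimizer. Neither a blow-up nor an iteration on the exponent is needed.
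\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

In elastic-plastic torsion the constraint $|\nabla u|\le1$ can be replaced by obstacles that solve the eikonal equation \cite{BS}. The upper obstacle is semi-concave and the lower one is semi-convex, and these one-sided bounds make the minimizer locally $C^{1,1}$.

Andersson, Shahgholian and Weiss \cite{ASW} studied the obstacles associated with the constraint $|\nabla u-a(x)|\le1$, where $a$ is only $C^\alpha$. The usual proofs of semi-concavity \cite{L} then no longer apply. The generalized one-sided estimates of \cite{CS,S} assume Lipschitz dependence on $x$. For a class of one-homogeneous Hamiltonians that are $C^\alpha$ in $x$, Cannarsa and Cardaliaguet \cite{CC} used optimal trajectories to obtain one-sided $C^{1,\theta}$-estimates for $\theta<\alpha/(8+\alpha)$.

The optimal exponent for the minimizer is $\alpha/2$, and the only proof of this that we know is the one in \cite{ASW}. It starts from a one-sided estimate with exponent $\alpha/(2+\alpha)$. An anisotropic blow-up at contact points and estimates for a parabolic Hamilton-Jacobi equation improve the exponent, and a second blow-up transfers the gain to the minimizer. This cycle is repeated infinitely often, with control of the constants.

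\subsection{Main Result and Ideas}

The purpose of this paper is to prove the main theorem of \cite{ASW} directly.

\begin{thm}[Main Theorem, {\cite[Theorem 1.1]{ASW}}]\label{main}
Let $0<\alpha\le1$ and $[a]_{C^\alpha(\overline{B_1})}=A\le\tilde C$, and let $h^\pm\in C(\overline{B_1})$ be viscosity solutions of
\begin{equation}\label{HJ}
\pm|\nabla h^\pm-a(x)|^2=\pm1\ \text{ in }B_1,\qquad h^\pm=f\ \text{ on }\partial B_1 .
\end{equation}
Let $u$ minimize $\int_{B_1}|\nabla u|^2$ in
$$
K=\{w\in W^{1,2}(B_1);\ h^-\le w\le h^+,\ w=f\text{ on }\partial B_1\}.
$$
Then $u$ is continuous in $B_1$. If $u(0)=h^+(0)$, then $u$ is differentiable at the origin, and for $0<r\le1$
$$
\osc_{x\in B_r}\big(u(x)-u(0)-\nabla u(0)\cdot x\big)\le
\begin{cases}
C\sqrt A\,r^{1+\frac\alpha2}&\text{if }r\le A^{\frac1{2-\alpha}},\\
Cr^2&\text{if }r>A^{\frac1{2-\alpha}}.
\end{cases}
$$
One may take $C=C(n)\alpha^{-1}(1+\tilde C)^{1/2}$.
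\end{thm}

As observed in \cite{ASW}, the theorem has a consequence for the Hamilton-Jacobi equation itself.

\begin{cor}\label{cor}
If $a\in C^\alpha(\overline{B_1})$ and $h\in C^1(B_1)$ solves $|\nabla h-a|^2=1$, then $h\in C^{1,\alpha/2}_{\rm loc}(B_1)$.
\end{cor}

\begin{proof}
A $C^1$ solution is a viscosity solution for both signs. If $\overline{B_R(x^0)}\subset B_1$, the theorem therefore applies to $u=h^\pm=h(x^0+R\,\cdot)/R$. It shows that $h$ differs from its tangent plane at $x^0$ by $O(|x-x^0|^{1+\alpha/2})$, locally uniformly in $x^0$. This is equivalent to the assertion.
\end{proof}

Like \cite{ASW}, we combine a one-sided estimate for the obstacles with a general result on double obstacle problems. The difference is that the sharp one-sided estimate is proved in one step, at every point, and without reference to $u$.

Let $W(\cdot,t)$ be a mollification of $h^+$ at scale $t$. By Jensen's inequality $W(\cdot,t)$ is nearly a subsolution. The gap in Jensen's inequality is the variance of $\nabla h^+$, and this variance controls $\partial_tW$. The result is
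\begin{equation}\label{key}
|\nabla W-a(x)|^2+|\partial_tW|^2\le(1+At^\alpha)^2 .
\end{equation}
Where $W(\cdot,t)-h^+$ has an interior maximum, the first term is at least $1$, because $h^+$ is a supersolution. At such a point $\partial_tW\le(2At^\alpha+A^2t^{2\alpha})^{1/2}$. This square root is the source of both $\sqrt A$ and $\alpha/2$. The term $r^2$ comes from the barrier that keeps the maximum in the interior.

For the obstacle problem, we observe that the harmonic replacement of $u$ in a ball violates the constraints by no more than the error in the one-sided estimate. It is therefore within that error of $u$, whether or not the obstacles touch each other.

Several ingredients are classical. Mollifying subsolutions of convex Hamilton-Jacobi equations is a standard device \cite{L}. Concavity and semi-concavity were proved by maximum principles in additional variables by Korevaar \cite{K} and by Ishii and Lions \cite{IL}. The use of Harnack's inequality at a contact point follows Caffarelli and Kinderlehrer \cite{CK}; see also \cite{C}. Related estimates are in \cite{Li,J} for a single obstacle with a one-sided modulus, and in \cite{D} for two separated $C^{1,\alpha}$ obstacles. Proposition \ref{obst} below is a variant of the abstract result in \cite[Section 2]{ASW}. What we add is the use of (\ref{key}) and the direct comparison in Lemma \ref{replace}. No result of these papers is assumed.

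\begin{example}
The exponent cannot be improved, by an example of S.~M\"uller recorded in \cite{ASW}. For $a=|x_2|^\alpha e_1$ the function
$$
h(x)=x_1+\int_0^{x_2}\big(2|t|^\alpha-|t|^{2\alpha}\big)^{1/2}dt
$$
is a $C^1$ solution, and $\partial_2h$ behaves like $\sqrt2\,|x_2|^{\alpha/2}$ near the origin.

The dependence of $C$ on $n$ and $\tilde C$ is left implicit in the statement in \cite{ASW}. The factor $(1+\tilde C)^{1/2}$ is necessary: take $a=Mx_1e_1$, $u=h^\pm=x_1+Mx_1^2/2$ and $r=1$, and let $M\to\infty$.
\end{example}

Section \ref{secobst} treats the double obstacle problem, and Section \ref{secHJ} proves the one-sided estimate. The two are combined in Section \ref{secmain}. The appendix recalls the definition of viscosity solutions and their Lipschitz bound.

\subsection{Notation}

We write $B_r(x)$ for the open ball in $\R^n$, and $B_r=B_r(0)$. The gradient $\nabla$ is always taken in $x$, and $[a]_{C^\alpha}=\sup_{x\ne y}|a(x)-a(y)|/|x-y|^\alpha$. Unless stated otherwise, $C$ denotes from now on a constant that depends only on $n$ and may change from line to line. Throughout,
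$$
\sigma(r)=\sqrt{A(2+A)}\;r^{1+\alpha/2}+4r^2 .
$$
This function is increasing and satisfies
\begin{equation}\label{doubling}
2^{1+\alpha/2}\sigma(r)\le\sigma(2r)\le4\sigma(r).
\end{equation}

\section{Double Obstacle Problems with One-Sided Bounds}\label{secobst}

Only the following property of the obstacles is used in this section.

\begin{definition}\label{defS}
A function $h\in C(B_1)$ belongs to $\mathcal S(\sigma)$ if for every $y\in B_{1/2}$ and $0<r\le1/4$ there is an affine function $\ell$, which may depend on both $y$ and $r$, such that
$$
h\le\ell\ \text{ in }B_r(y)\qquad\text{and}\qquad\ell(y)\le h(y)+\sigma(r).
$$
\end{definition}

In this section we assume that $h^+$ and $-h^-$ belong to $\mathcal S(\sigma)$, and that $u\in W^{1,2}(B_1)$ minimizes the Dirichlet energy among the functions that lie between $h^-$ and $h^+$ and have the same boundary values as $u$.

\begin{lem}\label{replace}
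Let $B\subset B_{1/2}$ be a ball of radius $r\le1/8$, and let $v$ be the harmonic function in $B$ with $v-u\in W^{1,2}_0(B)$. Then
$$
|u-v|\le\sigma(2r)\quad\text{a.e. in }B .
$$
\end{lem}

\begin{proof}
Let $y\in B$, and take $\ell$ from Definition \ref{defS} for $h^+$ and the ball $B_{2r}(y)\supset B$. Since $u\le h^+\le\ell$ in $B$, the maximum principle gives $v\le\ell$ in $B$. In particular $v(y)\le h^+(y)+\sigma(2r)$.

As $y$ was arbitrary, $v-\sigma(2r)\le h^+$ in $B$. Let $\phi\in W^{1,2}_0(B)$ be the positive part of $v-\sigma(2r)-u$, extended by zero. Then $u+\phi$ lies between the obstacles. Since $v$ is harmonic,
$$
\int_B\nabla u\cdot\nabla\phi=\int_B\nabla(u-v)\cdot\nabla\phi=-\int_B|\nabla\phi|^2 .
$$
Minimality now gives
$$
0\le\int_B|\nabla(u+\phi)|^2-\int_B|\nabla u|^2=-\int_B|\nabla\phi|^2 .
$$
Hence $\phi=0$, that is, $v-u\le\sigma(2r)$. The same argument applied to $-u$, whose upper obstacle is $-h^-$, gives $u-v\le\sigma(2r)$.
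\end{proof}

Since $v$ is continuous and $\sigma(2r)\to0$ as $r\to0$, the essential oscillation of $u$ vanishes at every point of $B_{1/2}$. Thus $u$ has a continuous representative there. We always use it, so that the estimate of the lemma holds everywhere in $B$.

\begin{prop}\label{obst}
If $u(0)=h^+(0)$, then $u$ is differentiable at the origin and
\begin{equation}\label{taylor}
|u(x)-u(0)-\nabla u(0)\cdot x|\le\frac C\alpha\,\sigma(|x|)
\end{equation}
for $|x|<1/16$.
\end{prop}

\begin{proof}
Let $r_k=2^{-k}$, $k\ge3$. Take $\ell_k$ from Definition \ref{defS} for $h^+$ and $B_{r_k}$, and let $v_k$ be the harmonic function of Lemma \ref{replace} in this ball. The harmonic function $\ell_k-v_k$ is non-negative by the maximum principle, and
$$
(\ell_k-v_k)(0)=(\ell_k-h^+)(0)+(u-v_k)(0)\le5\sigma(r_k).
$$
By Harnack's inequality $\ell_k-v_k\le C\sigma(r_k)$ in $B_{r_k/2}$. Lemma \ref{replace} then gives $|\ell_k-u|\le C\sigma(r_k)$ there. With $p_k=\nabla\ell_k$ we obtain
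\begin{equation}\label{scale}
|u(x)-u(0)-p_k\cdot x|\le C\sigma(r_k)\quad\text{in }B_{r_k/2}.
\end{equation}

Comparing (\ref{scale}) for $k$ and $k+1$ shows that $|p_{k+1}-p_k|\le C\sigma(r_k)/r_k$. By (\ref{doubling}) these bounds decay at least geometrically, with ratio $2^{-\alpha/2}$. Hence $p_k$ converges to some $p$, and $|p_k-p|\le C\alpha^{-1}\sigma(r_k)/r_k$. Given $0<|x|<1/16$, choose $k$ with $r_k/4\le|x|<r_k/2$. Then (\ref{scale}) and (\ref{doubling}) yield
$$
|u(x)-u(0)-p\cdot x|\le C\alpha^{-1}\sigma(|x|).
$$
Since $\sigma(r)=o(r)$, it follows that $\nabla u(0)$ exists and equals $p$.
\end{proof}

\section{One-Sided Regularity for the Hamilton-Jacobi Equation}\label{secHJ}

We now show that the obstacles have the property used in Section \ref{secobst}. Their boundary values play no role.

\begin{prop}\label{onesided}
If $[a]_{C^\alpha(\overline{B_1})}\le A$ and $h$ is a viscosity solution of $|\nabla h-a|^2=1$ in $B_1$, then $h\in\mathcal S(\sigma)$.
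\end{prop}

By Lemma \ref{lip}, $h$ is Lipschitz with some constant $L$, and $|\nabla h-a|\le1$ almost everywhere. Fix $0<r\le1/4$ and a kernel $\rho$, not necessarily symmetric, such that
\begin{equation}\label{kernel}
0\le\rho\in C_c^\infty(B_1),\qquad\int\rho(z)\,dz=1,\qquad\int z\rho(z)\,dz=0 .
\end{equation}
Define
$$
W(x,t)=\int h(x+tz)\rho(z)\,dz\qquad\text{on }Q=B_{3/4}\times[0,r].
$$
Then $W$ is continuous and $|W(x,t)-h(x)|\le Lt$. For $t>0$ it is smooth, being a convolution with a smooth kernel.

\begin{lem}\label{variance}
Inequality (\ref{key}) holds at every $(x,t)\in Q$ with $t>0$.
\end{lem}

\begin{proof}
Put $q(z)=\nabla h(x+tz)-a(x)$ and $\bar q=\int q\rho\,dz$. Then $|q|\le1+At^\alpha$ a.e.\ in $B_1$. As $h$ is Lipschitz, we may differentiate $W$ under the integral sign. Using $\int z\rho\,dz=0$, we get
$$
\nabla W-a(x)=\bar q,\qquad
\partial_tW=\int z\cdot\nabla h(x+tz)\,\rho\,dz=\int z\cdot(q-\bar q)\,\rho\,dz .
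$$
By the Cauchy-Schwarz inequality,
\[
|\partial_tW|^2\le\int|q-\bar q|^2\rho\,dz=\int|q|^2\rho\,dz-|\bar q|^2\le(1+At^\alpha)^2-|\bar q|^2 .\qedhere
\]
\end{proof}

\begin{lem}\label{average}
We have $W(x,r)\le h(x)+\sigma(r)$ for every $x\in B_{1/2}$.
\end{lem}

\begin{proof}
Let $\lambda=\sqrt{A(2+A)}\,r^{\alpha/2}$, so that $(1+At^\alpha)^2\le1+\lambda^2$ for $0\le t\le r$. Let $d(x)=\frac9{16}-|x|^2$. Since $d>1/4$ in $B_{1/2}$, it suffices to show that
$$
\Phi(x,t):=W(x,t)-h(x)-\lambda t-\frac{t^2}{d(x)}\le0\quad\text{in }Q .
$$
Suppose that $\Phi$ takes a value $\epsilon>0$. On the set $\{\Phi\ge\epsilon\}$ we have $\epsilon+t^2/d\le Lt$, and hence $t\ge\epsilon/L$ and $d\ge\epsilon/L^2$. This set is therefore compact, and $\Phi$ attains its maximum at a point $(x,t)$ with $x\in B_{3/4}$ and $0<t\le r$. Put $s=t/d(x)>0$.

At this point $\partial_t\Phi\ge0$, that is,
$$
\partial_tW\ge\lambda+2s .
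$$
Moreover $h-\big(W(\cdot,t)-t^2/d\big)$ has a minimum at $x$. Since $h$ is a supersolution, $|\nabla W-2s^2x-a(x)|\ge1$, and so
$$
m:=|\nabla W-a(x)|\ge1-\tfrac32s^2 .
$$
As $m^2\ge2m-1$, we conclude that
$$
|\nabla W-a(x)|^2+|\partial_tW|^2\ge1-3s^2+\lambda^2+4s^2>1+\lambda^2 .
$$
This contradicts (\ref{key}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{onesided}]
Fix $y\in B_{1/2}$. Let $\Gamma$ be the concave envelope of $h$ in $B_r(y)$. Thus $\Gamma(x)$ is the supremum of $\sum\theta_ih(y+rz_i)$ over all finite convex combinations $x=\sum\theta_i(y+rz_i)$ with $z_i\in B_1$.

When $x=y$, such a combination has $\sum\theta_iz_i=0$. If $\eta_\delta$ is a standard even mollifier, then $\rho=\sum\theta_i\eta_\delta(\cdot-z_i)$ satisfies (\ref{kernel}) for small $\delta$. Applying Lemma \ref{average} to this kernel and letting $\delta\to0$, we get
$$
\sum\theta_ih(y+rz_i)\le h(y)+\sigma(r).
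$$
Hence $\Gamma(y)\le h(y)+\sigma(r)$. The function $\Gamma$ is finite, concave and not smaller than $h$, so any affine function supporting it at $y$ serves as $\ell$ in Definition \ref{defS}.
\end{proof}

\section{Optimal Regularity (Proof of the Main Theorem)}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
We subtract $a(0)$ from $a$, and $a(0)\cdot x$ from $u$, $h^\pm$ and $f$. This changes the energy of all competitors by the same constant, so we may assume that $a(0)=0$. By Lemma \ref{lip}, $h^\pm$ are then Lipschitz with constant $L=1+A\le\sigma(1)$.

Proposition \ref{onesided} applies to $h^+$, and also to $-h^-$ with $-a$ in place of $a$ (see the appendix). The hypotheses of Section \ref{secobst} therefore hold. For the same reason they hold for $u(x^0+R\,\cdot)/R$ and the correspondingly rescaled obstacles whenever $B_R(x^0)\subset B_1$. Hence $u$ is continuous in $B_1$.

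Now let $u(0)=h^+(0)$. Proposition \ref{obst} gives differentiability at the origin, and (\ref{taylor}) for $|x|<1/16$. For larger $|x|$ the Lipschitz bound suffices. Indeed, $h^+$ and $h^-$ agree at $x/|x|$, so for $0<|x|<1$
$$
u(0)-2L\le h^-(x)\le u(x)\le h^+(x)\le u(0)+L|x| .
$$
Thus $|\nabla u(0)|\le L$, and the left-hand side of (\ref{taylor}) is at most $3L\le3\sigma(1)$. By (\ref{doubling}) this is at most $C\sigma(|x|)$ when $|x|\ge1/16$. So (\ref{taylor}) holds in all of $B_1$, and for $0<r\le1$
$$
\osc_{x\in B_r}\big(u(x)-u(0)-\nabla u(0)\cdot x\big)
\le\frac{C\sqrt{1+A}}{\alpha}\max\big(\sqrt A\,r^{1+\alpha/2},\,r^2\big).
$$
The maximum equals its first entry exactly when $r\le A^{1/(2-\alpha)}$.
\end{proof}

\begin{remark}
Lemma \ref{replace} also shows that $u\in C^{1,\alpha/2}_{\rm loc}(B_1)$, with no distinction between contact points and other points. In this remark constants may depend on $n$, $\alpha$ and $A$. For $x^0\in B_{1/4}$ and $k\ge3$, let $v_k$ be the harmonic replacement of $u$ in $B_{r_k}(x^0)$. With the normalization $a(0)=0$, the lemma and the interior estimates for harmonic functions give $|D^2v_3|\le C$ in $B_{r_4}(x^0)$ and
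$$
|D^2(v_{k+1}-v_k)|\le Cr_k^{\alpha/2-1}\quad\text{in }B_{r_{k+2}}(x^0).
$$
Summing, we find $|D^2v_k|\le Cr_k^{\alpha/2-1}$ in $B_{r_{k+1}}(x^0)$. In this ball $u$ is therefore within $Cr_k^{1+\alpha/2}$ of the tangent plane of $v_k$ at $x^0$. Such an approximation at all points and scales is Campanato's characterization of $C^{1,\alpha/2}$. Rescaling covers the rest of $B_1$.
\end{remark}

\section{Appendix: Standard Facts on Viscosity Solutions}

The material in this appendix is classical; see \cite{L} and \cite[Chapter 10]{E}.

\begin{definition}
A function $h\in C(B_1)$ is a viscosity solution of $H(x,\nabla h)=0$ if the following holds for every $x\in B_1$ and every $\varphi$ that is $C^1$ near $x$:
\begin{enumerate}
\item (subsolution) $H(x,\nabla\varphi(x))\le0$ if $h-\varphi$ has a local maximum at $x$;
\item (supersolution) $H(x,\nabla\varphi(x))\ge0$ if $h-\varphi$ has a local minimum at $x$.
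\end{enumerate}
\end{definition}

In (\ref{HJ}) we have $H(x,p)=\pm(|p-a(x)|^2-1)$. Replacing $\varphi$ by $-\varphi$ shows that $h^-$ solves its equation if and only if $g=-h^-$ is a viscosity solution of $|\nabla g+a|^2=1$.

\begin{lem}\label{lip}
A viscosity solution of $|\nabla h-a|^2=1$ in $B_1$ is Lipschitz with constant $L=1+\sup_{B_1}|a|$, and it satisfies $|\nabla h-a|\le1$ almost everywhere.
\end{lem}

\begin{proof}
Let $\overline{B_{3\delta}(x^0)}\subset B_1$, and choose $M>L$ with $M\delta\ge\osc_{B_{3\delta}(x^0)}h$. For $y\in B_\delta(x^0)$, consider the maximum of $h(x)-M|x-y|$ over $\overline{B_{2\delta}(y)}$. By the choice of $M$ it is not attained on the boundary. By the subsolution property and $M>L$, it is not attained at an interior point other than $y$. Hence $h(x)-h(y)\le M|x-y|$ for $x,y\in B_\delta(x^0)$.

By Rademacher's theorem $h$ is differentiable almost everywhere. At a point of differentiability a continuous function can be touched from above by a $C^1$ function \cite[Section 10.1.2]{E}, so $|\nabla h-a|\le1$ there. Thus $|\nabla h|\le L$ almost everywhere in the convex set $B_1$, and the lemma follows.
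\end{proof}

\end{document}
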